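\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}

\title{The sharp Liouville theorem for a class of $p$-Laplace equations\\ on manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<2$ and $p<q<p^*=\frac{np}{n-p}$, we find the exact range of $\lambda>0$ in which
$$\Delta_pu-\lambda u^{p-1}+u^{q-1}=0$$
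has only the constant positive solution on every closed $n$-manifold with $\Ric\geqslant(n-1)g$. The range is $0<\lambda<\Lambda$, where $\Lambda$ is the least parameter for which the unit sphere carries a monotone radial solution. At $\lambda=\Lambda$, the existence of a nonconstant solution characterizes the unit sphere. The number $\Lambda$ is strictly larger than the bound of Ma, Wei, Wu and Zhu. At the critical exponent $q=p^*$, we show that a Liouville theorem holds for all small $\lambda$ if and only if $n<p^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a closed connected Riemannian manifold, and let $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. A problem of V\'eron \cite{Ver92}, recalled in \cite{MWWZ}, asks for which $\lambda$ and $q$ the equation
\begin{equation}\label{eq}
\Delta_pu-\lambda u^{p-1}+u^{q-1}=0
\end{equation}
has no positive solution other than the constant. Write $p^*=\frac{np}{n-p}$ and $p_*=\frac{(n-1)p}{n-p}$, and assume $\Ric\geqslant(n-1)g$ and $p<q<p^*$. For $p=2$, Bidaut-V\'eron and V\'eron \cite{BV91} proved uniqueness for $0<\lambda\leqslant\frac n{q-2}$, and this range is optimal on the unit sphere $\mathbb S^n$. Ma, Wei, Wu and Zhu \cite{MWWZ} showed that uniqueness fails for all $\lambda>0$ when $2<p<n$. When $1<p<2$, they proved it for $0<\lambda<S_{p,q}^{-1}$, where
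$$S_{p,q}=\frac{q-p}{2}\Big(\frac pn\Big)^{\frac p2}\Big(\frac{(p^*-1)^2(2-p)}{(p_*-1)(q-1)(p^*-q)}\Big)^{\frac{2-p}{2}}.$$
This leaves open the optimal range for $1<p<2$. It also leaves open the critical case, since $S_{p,q}^{-1}\to0$ as $q\to p^*$.

In this paper we treat both questions. Consider the boundary value problem for $U\in C^1[0,\pi]$
\begin{equation}\label{bvp}
\begin{cases}
(\sin^{n-1}r\,|U'|^{p-2}U')'+\sin^{n-1}r\,(U^{q-1}-\lambda U^{p-1})=0\quad\text{in }(0,\pi),\\
U>0\text{ on }[0,\pi],\qquad U'<0\text{ in }(0,\pi),\qquad U'(0)=U'(\pi)=0.
\end{cases}
\end{equation}
Each solution gives a nonconstant solution $U(d(x_0,\cdot))$ of \eqref{eq} on $\mathbb S^n$. Set
$$\Lambda=\Lambda(n,p,q):=\inf\{\lambda>0:\ \eqref{bvp}\text{ has a solution}\}.$$

\begin{theorem}\label{thm:main}
Let $n\geqslant2$, $1<p<2$ and $p<q<p^*$, and let $(M^n,g)$ be closed and connected with $\Ric\geqslant(n-1)g$. Then $S_{p,q}^{-1}<\Lambda<\infty$, and the following statements hold.
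\begin{itemize}
\item[(i)] If $0<\lambda<\Lambda$, the only positive solution of \eqref{eq} is $\lambda^{\frac1{q-p}}$.
\item[(ii)] If $\lambda=\Lambda$, then \eqref{eq} has a nonconstant positive solution if and only if $(M,g)$ is isometric to $\mathbb S^n$. Every such solution has the form $U(d(x_0,\cdot))$, where $U$ solves \eqref{bvp}.
\item[(iii)] If $\lambda>\Lambda$, then \eqref{bvp} has at least two solutions. In particular, uniqueness fails on $\mathbb S^n$.
\end{itemize}
\end{theorem}

Thus the range in (i) cannot be enlarged by a single value of $\lambda$. The number $\Lambda$ is determined by an ordinary differential equation, and we have no closed formula for it. Unlike $\frac n{q-2}$ in the semilinear case, it is not a point where solutions of \eqref{bvp} bifurcate from the constant; see Lemma \ref{lem:shoot}(iii).

As a consequence, the constant $S_{p,q}$ in the Sobolev inequality of \cite{MWWZ} can be strictly lowered. Here $\fint$ denotes the average, and we do not claim that the new constant is optimal.

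\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, every $v\in W^{1,p}(M)$ satisfies
$$\Big(\fint_M|v|^q\Big)^{\frac pq}\leqslant\frac1\Lambda\fint_M|\nabla v|^p+\fint_M|v|^p.$$
\end{corollary}

At the critical exponent, the answer depends on the dimension.

\begin{theorem}\label{thm:crit}
Let $n\geqslant2$ and $1<p<2$, and let $(M^n,g)$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] Suppose $n<p^2$. Then $\inf_{p<q\leqslant p^*}\Lambda(n,p,q)>0$. For $q=p^*$, the number $\Lambda$ is finite, and all positive solutions of \eqref{eq} are constant if $0<\lambda<\Lambda$. The same holds for $\lambda=\Lambda$ if $(M,g)$ is not isometric to $\mathbb S^n$. For every $\lambda>\Lambda$, problem \eqref{bvp} has a solution.
\item[(ii)] Suppose $n\geqslant p^2$ and $q=p^*$. Then \eqref{bvp} has a solution for all small $\lambda>0$, so $\Lambda=0$. If moreover $n<p^2+p$, it has a solution for all $\lambda>0$.
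\end{itemize}
\end{theorem}

In particular, for $n<p^2$ the ratio of $\Lambda$ to $S_{p,q}^{-1}$ tends to infinity as $q\to p^*$.

The uniqueness proofs in \cite{BV91,MWWZ} integrate a differential identity over $M$. We use instead a pointwise comparison of $|\nabla u|$ with one-dimensional models. For eigenfunctions, this method is due to Kr\"oger \cite{Kro92} and Bakry and Qian \cite{BQ00}. Valtorta \cite{Val12} and Naber and Valtorta \cite{NV14} extended it to the $p$-Laplacian, and Step 2 of our Lemma \ref{lem:pole} adapts the volume argument of \cite{BQ00,NV14}. For semilinear equations, comparisons with radial solutions were obtained by Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM26} on bounded domains, and by Sun \cite{Sun26}, who uses hyperbolic models selected by their central value. Here we lower the central value of a spherical model from infinity. We show that if $u$ is nonconstant, this process stops at a model which forces \eqref{bvp} to be solvable.

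The shooting method for radial Neumann problems of this type in Euclidean balls was used by Boscaggin, Colasuonno and Noris \cite{BCN17}. For the critical semilinear Neumann problem, a dependence on the dimension was found by Adimurthi and Yadava \cite{AY91}. The dividing line $n=p^2$ is familiar from the critical Dirichlet problem \cite{GV89}, and it also appears in the sharp Sobolev inequalities on $\mathbb S^n$ of Zhou and Zou \cite{ZZ26}.

As in \cite{MWWZ}, a solution means a weak solution in $W^{1,p}(M)\cap L^\infty(M)$. We use the following known results.
\begin{enumerate}
\item \textbf{Regularity} \cite{DiB83,Tol84}. A positive solution is of class $C^{1,\theta}$ for some $\theta>0$. By Schauder theory, it is smooth where its gradient does not vanish.
\item \textbf{Minimizers} (see \cite[Section 3, Step 1]{MWWZ}; the argument is the same for all $1<p<n$). For $\lambda>0$ and $p<q<p^*$, the infimum over $W^{1,p}(M)\setminus\{0\}$ of
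$$I[v]=\Big(\fint_M|\nabla v|^p+\lambda\fint_M|v|^p\Big)\Big(\fint_M|v|^q\Big)^{-\frac pq}$$
is attained at a positive solution of \eqref{eq}.
\item \textbf{Euclidean Liouville theorem} \cite{SZ02}. For $1<p<n$ and $p<q<p^*$, the equation $\Delta_pv+v^{q-1}=0$ has no positive solution in $\mathbb R^n$.
\item \textbf{Maximal diameter theorem} \cite{Che75}. If $\Ric\geqslant(n-1)g$ and $\operatorname{diam}M\geqslant\pi$, then $(M,g)$ is isometric to $\mathbb S^n$.
\end{enumerate}

Section \ref{sec:ode} describes the radial solutions on the sphere. Section \ref{sec:liouville} establishes the gradient comparison and proves Theorem \ref{thm:main}. Section \ref{sec:crit} proves Theorem \ref{thm:crit} by an analysis of concentrating radial solutions.

\section{Radial solutions on the sphere}\label{sec:ode}

From now on $1<p<2$ and $p<q\leqslant p^*$. We write
$$p'=\frac p{p-1},\qquad\sigma=q-p,\qquad f(t)=t^{q-1}-\lambda t^{p-1},\qquad a_0=\lambda^{1/\sigma}.$$
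The letters $c,C$ denote positive constants that may change from line to line. For $a>0$, let $U=U_a$ be the solution of
\begin{equation}\label{ode}
(\sin^{n-1}r\,|U'|^{p-2}U')'+\sin^{n-1}r\,f(U)=0
\end{equation}
with $U(0)=a$ and $U'(0)=0$. Equivalently,
$$U(r)=a-\int_0^r\Phi\Big(\sin^{1-n}s\int_0^s\sin^{n-1}t\,f(U)\,dt\Big)ds,\qquad\Phi(t)=|t|^{p'-2}t.$$
Since $p'>2$, the function $\Phi$ is $C^1$. By the contraction principle near $0$ and standard ODE theory, $U_a$ exists and is unique on a maximal subinterval of $[0,\pi)$ on which it is positive. On compact subintervals it depends continuously on $(a,\lambda)$ in the $C^1$ norm. Continuous dependence also holds in $\eps\geqslant0$ if $\sin r$ is replaced by $\eps^{-1}\sin(\eps r)$, which justifies the rescaling limits below. Note that $U_{a_0}\equiv a_0$.

For $a>a_0$, let $(0,R)\subset(0,\pi)$ be the largest interval of this form on which $U>0$ and $U'<0$. Put $b=b_a=U(R^-)$ and
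$$J(r)=-\sin^{n-1}r\,|U'|^{p-2}U'=\int_0^r\sin^{n-1}t\,f(U)\,dt.$$
If $r<R$, then also $r<R$ for all nearby $(a,\lambda)$. Indeed, $f(U)>0$ near $0$, and away from $0$ we have $C^1$ dependence. We split $(a_0,\infty)$ into crossing, turning and global values:
$$\cC_\lambda=\{a:J(R)>0\},\quad\cT_\lambda=\{a:J(R)=0,\ R<\pi\},\quad\cG_\lambda=\{a:J(R)=0,\ R=\pi\}.$$

\begin{lemma}\label{lem:shoot}
\begin{itemize}
\item[(i)] If $a\in\cC_\lambda$, then $b=0$. Otherwise $0<b<a_0$. The solutions of \eqref{bvp} are exactly the $U_a$ with $a\in\cG_\lambda$.
\item[(ii)] The conditions $a\in\cC_\lambda$ and $a\in\cT_\lambda$ are open in $(a,\lambda)$.
\item[(iii)] If $a-a_0>0$ is small, then $a\in\cC_\lambda$. The smallness is locally uniform in $\lambda>0$.
\item[(iv)] If $\cT_\lambda\neq\emptyset$, then $\cG_\lambda\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $J(R)>0$. Then $R<\pi$, because $(\sin r)^{-\frac{n-1}{p-1}}$ is not integrable at $\pi$. Since $U'(R^-)<0$, the maximality of $R$ gives $b=0$. If instead $J(R)=0$, then
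\begin{equation}\label{back}
J(r)=-\int_r^R\sin^{n-1}t\,f(U)\,dt\leqslant\lambda U(r)^{p-1}\int_r^R\sin^{n-1}t\,dt.
\end{equation}
Hence $U'/U\to0$ as $r\to R$, so $b>0$ and $U'(R^-)=0$. Also $b<a_0$, because $f(U)$ must change sign. So $U_a$ solves \eqref{bvp} when $a\in\cG_\lambda$. Conversely, a solution of \eqref{bvp} has $J>0$ near $0$. Thus $U(0)>a_0$ and $U(0)\in\cG_\lambda$.

(ii) By (i) and \eqref{back}, $a\in\cC_\lambda$ if and only if $J(r)>\pi\lambda U(r)^{p-1}$ for some $r<R$. This is an open condition. If $a\in\cT_\lambda$, then $U$ continues beyond $R$ and $J'(R)<0$. So there is $r<\pi$ with $J(r)<0$ and $U>0$ on $[0,r]$. This persists for nearby parameters, which therefore have $R<\pi$ and $b>0$.

(iii) Suppose $\lambda_i\to\lambda>0$, $0<a_i-\lambda_i^{1/\sigma}\to0$ and $a_i\notin\cC_{\lambda_i}$. The corresponding solutions $U_i$ tend to $a_0$ locally uniformly on $[0,\pi)$. By \eqref{back}, $|U_i'|\leqslant C$ on $[\frac\pi2,R_i)$. Therefore $\omega_i:=a_i-b_i\to0$. Since $b_i<\lambda_i^{1/\sigma}<a_i$, we have $|f(U_i)|\leqslant C\omega_i$ on $[0,R_i)$. Integrate \eqref{ode} from $0$ when $r\leqslant\frac\pi2$, and from $R_i$ when $r>\frac\pi2$. This gives $|U_i'|^{p-1}\leqslant C\omega_i$ on $[0,R_i)$. Thus $0<\omega_i\leqslant C\omega_i^{1/(p-1)}$, which is impossible because $p<2$.

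(iv) Otherwise the disjoint nonempty open sets $\cC_\lambda$ and $\cT_\lambda$ would cover $(a_0,\infty)$.
\end{proof}

The next identity is a radial form of the divergence formula for the tensor $E_{ij}$ in \cite[Section 2]{MWWZ}. Set
$$\kappa=\frac{n(q-1)}{n+p'},\qquad\gamma=\kappa p'-\sigma=p-\frac{p^*-q}{p^*-1},\qquad A=\kappa(p-\gamma)=\frac{(p_*-1)(q-1)(p^*-q)}{(p^*-1)^2}.$$

\begin{lemma}\label{lem:id}
On $(0,R)$, let $w=-U'/U$ and
$$D=U^\sigma-\lambda+\kappa w^p-n\cot r\,w^{p-1},\qquad P=\sin^nr\,U^\gamma D.$$
Then $P(0^+)=0$ and
\begin{equation}\label{id}
P'=\sin^nr\,U^\gamma\big(nw^{p-1}-\sigma\lambda w+Aw^{p+1}\big).
\end{equation}
If $q<p^*$ and \eqref{bvp} has a solution, then $\lambda>S_{p,q}^{-1}$.
\end{lemma}

\begin{proof}
Put $h=\cot r$, $X=w^{p-1}$ and $G=U^\sigma-\lambda$. Equation \eqref{ode} becomes
\begin{equation}\label{riccati}
X'=G+(p-1)w^p-(n-1)hX.
\end{equation}
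We also have $G'=-\sigma(G+\lambda)w$, $(w^p)'=p'wX'$ and $h'=-1-h^2$. Therefore
\begin{align*}
D'+(nh-\gamma w)D={}&(\kappa p'-\sigma-\gamma)Gw+\big[n(\kappa+\gamma-p+1)-(n-1)\kappa p'\big]hw^p\\
&+\kappa(p-\gamma)w^{p+1}+nX-\sigma\lambda w.
\end{align*}
The first two coefficients vanish by the choice of $\gamma$ and $\kappa$. This proves \eqref{id}.

For a solution of \eqref{bvp}, $P$ vanishes at both $0$ and $\pi$. If $q<p^*$, then
$$\min_{t>0}\,(nt^{p-2}+At^p)=2\Big(\frac np\Big)^{\frac p2}\Big(\frac A{2-p}\Big)^{\frac{2-p}2}=\sigma S_{p,q}^{-1},$$
and the minimum is attained at a single point. Since $w$ is not constant, integrating \eqref{id} gives $\lambda>S_{p,q}^{-1}$.
\end{proof}

The comparison in Section \ref{sec:liouville} starts from the following property of large central values.
\begin{itemize}
\item[(L)] For any $0<m<\bar m$, we have $b_a<m$ for all large $a$, and
$$\min\{|U_a'(r)|:\ r<R,\ m\leqslant U_a(r)\leqslant\bar m\}\to\infty\quad\text{as }a\to\infty.$$
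\end{itemize}

\begin{lemma}\label{lem:large}
If $q<p^*$, then {\rm(L)} holds. Moreover, all large $a$ belong to $\cC_\lambda$, locally uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Let $\eps=a^{-\sigma/p}$, and let $B$ solve
\begin{equation}\label{bubble}
(s^{n-1}|B'|^{p-2}B')'+s^{n-1}B^{q-1}=0,\qquad B(0)=1,\quad B'(0)=0.
\end{equation}
By the Euclidean Liouville theorem, $B$ decreases to $0$ at a finite point $s_0$. As $a\to\infty$, we have $a^{-1}U_a(\eps s)\to B(s)$ in $C^1_{\rm loc}[0,s_0)$. Hence $J(\eps s_0/2)\geqslant ca^{p-1}\eps^{n-p}$. Since $J'\geqslant-\lambda a^{p-1}r^{n-1}$, for large $a$ we obtain
$$J\geqslant\tfrac c2a^{p-1}\eps^{n-p}\quad\text{and}\quad|U'|\geqslant c'a/\eps\qquad\text{on }\big[\eps s_0/2,\min\{R,2\eps s_0\}\big),$$
with $c'>0$ independent of $a$. Choose $s_1\in(s_0/2,s_0)$ with $B(s_1)<c's_0$. Integrating from $\eps s_1$ shows that $R<2\eps s_0$ for large $a$. So $J(R)>0$ and $b=0$. Since $U(\eps s_0/2)\to\infty$, the bound on $|U'|$ gives (L).
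\end{proof}

\section{The sharp Liouville theorem: proof of Theorem \ref{thm:main}}\label{sec:liouville}

In this section $u$ is a positive solution of \eqref{eq} on $M$, and $\Ric\geqslant(n-1)g$. Let $U$ be a bounded positive solution of \eqref{ode} on an interval $(0,R)\subset(0,\pi)$, with $U'\neq0$. Both signs of $U'$ are allowed. Extend $U^{-1}$ continuously to $\mathbb R$ by the constants $0$ and $R$, and define
$$\rho=U^{-1}\circ u:M\to[0,R],\qquad\Omega=\{0<\rho<R\}.$$
The map $\rho:\Omega\to(0,R)$ is $C^1$ and proper. On $\Omega$ we set
$$z=|\nabla\rho|^p=\frac{|\nabla u|^p}{|U'(\rho)|^p},\qquad W=|\nabla\rho|^{p-2}\nabla\rho.$$
If $z\leqslant1$ in $\Omega$, then $\rho$ is $1$-Lipschitz on $M$, because its truncations to $[\eta,R-\eta]$ are.

Let $\psi=|U'|^{p-2}U'$, $k=\psi'/\psi$ and $H=(n-1)\cot r$. On $\Omega$ these functions are evaluated at $r=\rho$. We have $|\nabla u|^{p-2}\nabla u=\psi W$ and $\psi'+H\psi=-f(U)$. On $\{z>0\}$ the function $\rho$ is smooth, and \eqref{eq} becomes
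\begin{equation}\label{rho}
\Delta_p\rho=\dv W=H+k(1-z).
\end{equation}
On this set we define the elliptic operator
$$\mathcal L\zeta=\frac1p\dv(\mathcal A\nabla\zeta)+k\langle W,\nabla\zeta\rangle+\frac{2\Delta_p\rho}{(n-1)p'}\frac{\langle\nabla\rho,\nabla\zeta\rangle}{|\nabla\rho|^2},$$
where $\mathcal A=|\nabla\rho|^{p-2}\big(\mathrm{Id}+(p-2)|\nabla\rho|^{-2}\nabla\rho\otimes\nabla\rho\big)$.

\begin{lemma}\label{lem:bochner}
On $\{z>0\}$ we have
\begin{equation}\label{bochner}
\mathcal Lz\geqslant(1-z)\Big[\frac{H^2+2Hk+k^2(1-z)}{n-1}+k'z\Big]+(n-1)\big(z^{2/p'}-z\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\nabla W=\mathcal A\nabla^2\rho$. Then $\nabla_WW=\frac1p\mathcal A\nabla z$, and the Ricci identity gives
$$\frac1p\dv(\mathcal A\nabla z)=\operatorname{tr}(T^2)+\langle W,\nabla\Delta_p\rho\rangle+\Ric(W,W).$$
Take an orthonormal frame with $e_1=\nabla\rho/|\nabla\rho|$. The block $(T_{ij})_{i,j\geqslant2}$ is symmetric, $T_{1i}T_{i1}\geqslant0$ for all $i$, and $T_{11}=\frac{\langle\nabla\rho,\nabla z\rangle}{p'|\nabla\rho|^2}$. Therefore
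$$\operatorname{tr}(T^2)\geqslant\frac{(\Delta_p\rho-T_{11})^2}{n-1}\geqslant\frac{(\Delta_p\rho)^2-2T_{11}\Delta_p\rho}{n-1}.$$
By \eqref{rho},
$$\langle W,\nabla\Delta_p\rho\rangle=z\big(H'+k'(1-z)\big)-k\langle W,\nabla z\rangle.$$
Finally, $\Ric(W,W)\geqslant(n-1)z^{2/p'}$ and $H'=-\frac{H^2}{n-1}-(n-1)$. Adding these terms and expanding $(\Delta_p\rho)^2$ by \eqref{rho} yields \eqref{bochner}.
\end{proof}

\begin{lemma}\label{lem:touch}
If $z\leqslant1$ in $\Omega$ and $z=1$ at some point, then $\rho(\Omega)=(0,R)$.
\end{lemma}

\begin{proof}
Near any point of $Z=\{z=1\}$, inequality \eqref{bochner} gives $\mathcal L(z-1)\geqslant C(z-1)$. By Hopf's strong maximum principle, $Z$ is open. Since $\nabla\rho\neq0$ on $Z$, the set $\rho(Z)$ is open. It is also closed in $(0,R)$, because $Z$ is closed in $\Omega$ and $\rho$ is proper. Hence $\rho(Z)=(0,R)$.
\end{proof}

The same conclusion holds if the contact takes place at a pole of the model.

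\begin{lemma}\label{lem:pole}
Suppose that $U\in C^1[0,R)$, $U'(0)=0$ and $f(U(0))\neq0$. If $\Omega\neq\emptyset$, $\inf_\Omega\rho=0$ and $z\leqslant1$ in $\Omega$, then $\rho(\Omega)=(0,R)$.
\end{lemma}

\begin{proof}
As $r\to0$, we have $\psi(r)=-\frac1nf(U(0))\,r\,(1+o(1))$. The formulas
$$k=-\frac{f(U)}\psi-H,\qquad k'=-f'(U)|U'|^{2-p}+\frac{f(U)}\psi k-H'$$
then give $rk\to1$ and $r^2k'\to-1$. So $r^2$ times the square bracket in \eqref{bochner} tends to $n+1+\frac{1-z}{n-1}-z\geqslant n$, uniformly for $z\in[0,1]$. Also $z^{2/p'}\geqslant z$, since $p'>2$.

As $M$ is connected, $\rho(\Omega)$ is an interval with infimum $0$. We can therefore fix $\rho_0\in\rho(\Omega)$ so small that
\begin{equation}\label{signs}
\Delta_p\rho>0,\qquad\rho k>\frac1{p'},\qquad\mathcal Lz\geqslant0\qquad\text{on }\{0<\rho\leqslant\rho_0,\ z>0\}.
\end{equation}
Let $\theta=\max_{\{\rho=\rho_0\}}z$. By Lemma \ref{lem:touch}, it suffices to show that $\theta=1$.

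\medskip\noindent\textbf{Step 1: $z\leqslant\theta$ on $\{0<\rho\leqslant\rho_0\}$.}

For $\eta>0$, the function $\zeta=z+\eta\log(\rho/\rho_0)$ attains a maximum on this set. Suppose the maximum exceeds $\theta$. At a maximum point we then have $\rho<\rho_0$ and $z>0$, so $\mathcal L\zeta\leqslant0$. On the other hand, $\mathcal A\nabla\rho=(p-1)W$, and hence
$$\mathcal L\log\rho=\frac{n+1}{(n-1)p'}\frac{\Delta_p\rho}\rho+\frac z{\rho^2}\Big(\rho k-\frac1{p'}\Big).$$
By \eqref{signs}, $\mathcal L\zeta>0$, a contradiction. Thus $\zeta\leqslant\theta$, and we let $\eta\to0$.

\medskip\noindent\textbf{Step 2: $\theta=1$.}

Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $s>0$, test \eqref{eq} with $\chi(\rho/\eta)(s-\rho)_+$. Since $|\psi(\rho)|\leqslant C\rho$, the term containing $\chi'$ is bounded by $C\vol\{0<\rho<2\eta\}$, which tends to $0$ with $\eta$. In the limit,
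\begin{equation}\label{test}
\int_{\{0<\rho<s\}}f(u)(s-\rho)=-\int_{\{0<\rho<s\}}\psi(\rho)z.
\end{equation}
The function $F(s)=\int_{\{0<\rho<s\}}(s-\rho)$ is Lipschitz, and $F'(s)=\vol\{0<\rho<s\}$ almost everywhere.

Suppose $\theta<1$, and choose $N>n$ with $\theta N<n$. By \eqref{test}, Step 1 and the expansion of $\psi$,
$$NF(s)\leqslant\int_{\{0<\rho<s\}}\rho=sF'(s)-F(s)$$
for almost all small $s$. So $s^{-N-1}F(s)$ is nondecreasing near $0$, and $F(s)\leqslant Cs^{N+1}$.

Now take a point where $\rho=s/2$. Since $\rho$ is $1$-Lipschitz, the ball of radius $s/4$ about this point lies in $\{s/4\leqslant\rho\leqslant3s/4\}$. Hence $F(s)\geqslant cs^{n+1}$ for all small $s$, which contradicts $N>n$.
\end{proof}

We can now reduce the problem on $M$ to the radial problem.

\begin{proposition}\label{prop:comp}
Assume {\rm(L)} and $\cT_\lambda=\emptyset$. If $u$ is nonconstant, then $(M,g)$ is isometric to $\mathbb S^n$, and $u=U_a(d(x_0,\cdot))$ for some $x_0\in M$ and $a\in\cG_\lambda$.
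\end{proposition}

\begin{proof}
Let $m=\min u$ and $\bar m=\max u$. Since $\int_Mf(u)=0$, we have $m<a_0<\bar m$. The set $\mathcal O=\{a>a_0:b_a<m\}$ is open, and by (L) it contains all large $a$. Let $a_*$ be the smallest number in $[\bar m,\infty)$ with $(a_*,\infty)\subset\mathcal O$.

For $a>a_*$, the model $U_a$ has $\Omega=M$. Denote the corresponding function $z$ by $z_a$. The number $\max_Mz_a$ is continuous in $a$, and by (L) it tends to $0$ as $a\to\infty$. It never equals $1$: otherwise Lemma \ref{lem:touch} would make the compact set $\rho(M)$ an open interval. Hence $z_a<1$ for all $a>a_*$.

Now take $U=U_{a_*}$ and $b=b_{a_*}$. The set $\Omega=\{b<u<a_*\}$ is nonempty, since it contains $\{u=a_0\}$. Letting $a\downarrow a_*$ gives $z\leqslant1$ in $\Omega$.

Suppose $b<m$. Then $a_*\in\mathcal O$, so $a_*=\bar m$ by minimality, and $\inf_\Omega\rho=0$. Lemma \ref{lem:pole} gives $(b,a_*)\subset u(M)$, which contradicts $b<m$.

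Thus $b\geqslant m>0$, and $a_*\notin\cC_\lambda$. Since $\cT_\lambda=\emptyset$, we have $a_*\in\cG_\lambda$. The reflected model $U(\pi-r)$ also solves \eqref{ode}. It has the same $\Omega$ and $z$, with $\pi-\rho$ in place of $\rho$. Since $m\leqslant b<a_0<\bar m$, we have $\inf_\Omega(\pi-\rho)=0$ and $f(b)\neq0$. Lemma \ref{lem:pole} now gives $\rho(\Omega)=(0,\pi)$.

By compactness, there are points $x_0,x_1$ with $\rho(x_0)=0$ and $\rho(x_1)=\pi$. Since $\rho$ is $1$-Lipschitz, $d(x_0,x_1)\geqslant\pi$. So $M$ is the unit sphere and $x_0,x_1$ are antipodal. Moreover,
$$\rho\leqslant d(x_0,\cdot),\qquad\pi-\rho\leqslant d(x_1,\cdot)=\pi-d(x_0,\cdot).$$
Hence $\rho=d(x_0,\cdot)$. Thus $u=U(d(x_0,\cdot))$ away from $x_0$ and $x_1$, and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Property (L) holds for every $\lambda>0$ by Lemma \ref{lem:large}.

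\medskip\noindent\textbf{Step 1: $0<\Lambda<\infty$.}

Lemma \ref{lem:id} gives $\Lambda\geqslant S_{p,q}^{-1}$. Fix a smooth nonconstant $v>0$ on $\mathbb S^n$. Since $\fint v^p<(\fint v^q)^{p/q}$, we have $I[v]<\lambda=I[1]$ for large $\lambda$. A minimizer of $I$ then gives a nonconstant solution. By Proposition \ref{prop:comp}, $\cT_\lambda\cup\cG_\lambda\neq\emptyset$. So $\cG_\lambda\neq\emptyset$ by Lemma \ref{lem:shoot}(iv).

\medskip\noindent\textbf{Step 2: $\cT_\lambda\neq\emptyset$ if and only if $\lambda>\Lambda$.}

If $\cT_\lambda\neq\emptyset$, then $\cT_\mu\neq\emptyset$ for some $\mu<\lambda$, by Lemma \ref{lem:shoot}(ii). Hence $\cG_\mu\neq\emptyset$ and $\lambda>\Lambda$.

Conversely, let $\lambda>\Lambda$. There are $\mu<\lambda$ and a nonconstant solution $v$ on $\mathbb S^n$ with parameter $\mu$. The function $(\lambda/\mu)^{1/\sigma}v$ solves \eqref{eq} with parameter $\lambda$ on the round sphere of radius $(\mu/\lambda)^{1/p}<1$. This sphere has $\Ric\geqslant(n-1)g$ and is not isometric to $\mathbb S^n$. Proposition \ref{prop:comp} therefore forces $\cT_\lambda\neq\emptyset$.

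\medskip\noindent\textbf{Step 3: conclusion.}

For $\lambda\leqslant\Lambda$, Step 2 shows that Proposition \ref{prop:comp} applies. This gives the rigidity and the form of the solutions in (ii). It also gives (i), because $\cG_\lambda=\emptyset$ for $\lambda<\Lambda$.

For $\lambda>\Lambda$, pick $a\in\cT_\lambda$. By Lemmas \ref{lem:shoot}(iii) and \ref{lem:large}, there are points of $\cC_\lambda$ on both sides of $a$. By connectedness, there are points of $\cG_\lambda$ on both sides of $a$. This proves (iii).

Finally, take $\lambda_i\to\Lambda$ and $a_i\in\cG_{\lambda_i}$. By the same two lemmas, a subsequence of $a_i$ converges to some $a\in(\Lambda^{1/\sigma},\infty)$. By openness, $a\notin\cC_\Lambda$. Since $\cT_\Lambda=\emptyset$, we get $a\in\cG_\Lambda$. This completes (ii), and Lemma \ref{lem:id} now gives $\Lambda>S_{p,q}^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
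For $\lambda<\Lambda$, Theorem \ref{thm:main}(i) shows that $I$ is minimized by a constant. Thus $I[v]\geqslant\lambda$ for all $v\neq0$. Let $\lambda\uparrow\Lambda$.
\end{proof}

\section{The critical exponent: proof of Theorem \ref{thm:crit}}\label{sec:crit}

Set $\alpha=\frac{n-p}p$ and $\beta=\frac{n-p}{p-1}$. We will use the relations
$$\frac{n-1}{p-1}=\beta+1,\qquad n-p\beta=p-\beta,\qquad n<p^2\iff\beta<p.$$

We first describe $U_a$ for $q=p^*$ and large $a$. In this case $\sigma=p/\alpha$, $\kappa=n/\beta$, $\gamma=p$ and $A=0$. So \eqref{id} reads
\begin{equation}\label{idcrit}
P'=\sin^nr\,U^pw^{p-1}\big(n-\sigma\lambda w^{2-p}\big).
\end{equation}
Put $\eps=a^{-\sigma/p}$, so that $\eps^n=a^{-p^*}$, $\eps^{n-p}=a^{-p}$ and $\eps^\beta=a^{-p'}$. Fix $\bar\lambda>0$ and assume $0<\lambda\leqslant\bar\lambda$. As $a\to\infty$, we have
\begin{equation}\label{conv}
a^{-1}U_a(\eps s)\to B(s)=(1+c_0s^{p'})^{-\alpha}\qquad\text{in }C^1_{\rm loc}[0,\infty),
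\end{equation}
uniformly in $\lambda$. Here $n(\beta c_0)^{p-1}=1$, and $B$ is the solution of \eqref{bubble}. In particular $R/\eps\to\infty$.

Let $\xi=r^pU^\sigma$ and $y=rw$. By \eqref{riccati} and the definition of $D$,
\begin{align*}
r\xi'&=\sigma\xi(\alpha-y),\\
r(y^{p-1})'&=\xi-\lambda r^p+y^{p-1}\big[(p-1)(y+1)-(n-1)r\cot r\big],\\
r^pD&=\xi-\lambda r^p+ny^{p-1}\big(y/\beta-r\cot r\big).
\end{align*}
Since $\beta(p^*-1)=n+p'$, we can fix $y_1\in(\alpha,\beta)$ with $y_1(p^*-1)>n$. The last two equations provide $\delta\in(0,1)$, depending only on $n,p$, such that
\begin{equation}\label{trans}
y=y_1,\quad\xi\leqslant\delta,\quad r\leqslant\delta\qquad\Longrightarrow\qquad y'<0\quad\text{and}\quad r^pD\leqslant-\delta.
\end{equation}
Fix $L\geqslant2$ with $-LB'(L)/B(L)>y_1$ and $L^pB(L)^\sigma<\delta$. By \eqref{conv}, $y(L\eps)>y_1$ and $\xi(L\eps)<\delta$ for small $\eps$. For a constant $\delta_1\in(0,\delta]$ chosen below, define
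$$\ell=\ell(a)=\sup\big\{r\leqslant\min\{\delta_1,R\}:\ y>y_1\text{ on }[L\eps,r)\big\}.$$
We say that $U_a$ \emph{returns} if $\ell<\min\{\delta_1,R\}$. In that case $y(\ell)=y_1$.

\begin{lemma}\label{lem:tail}
There are positive constants $\delta_1,\eps_0,c,C,C_0$, depending only on $n,p,\bar\lambda$, such that for $\eps\leqslant\eps_0$,
\begin{equation}\label{tail}
U\leqslant Ca^{-\frac1{p-1}}r^{-\beta}\ \text{ on }(0,\ell),\qquad J\geqslant c/a\ \text{ on }[L\eps,\ell).
\end{equation}
If $U_a$ returns, then $y'(\ell)<0$, $U(\ell)\geqslant ca^{-\frac1{p-1}}\ell^{-\beta}$, and
\begin{equation}\label{return}
\ell^{-\beta}\leqslant C\lambda\int_\eps^\ell r^{p-\beta-1}\,dr,\qquad\eps^{2-p}\leqslant C_0\lambda.
\end{equation}
\end{lemma}

\begin{proof}
On $[L\eps,\ell)$, the function $\xi$ decreases and $U\leqslant a(L\eps/r)^{y_1}$. Since $y_1(p^*-1)>n$, on $(0,\ell)$ we get
$$J(r)\leqslant\int_0^rt^{n-1}U^{p^*-1}\,dt\leqslant Ca^{p^*-1}\eps^n=\frac Ca,\qquad|U'|\leqslant Ca^{-\frac1{p-1}}r^{-\beta-1}.$$
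The bound on $U$ follows from $U\leqslant r|U'|/y_1$ for $r\geqslant L\eps$, and from $U\leqslant a$ for $r\leqslant L\eps$. These constants do not depend on $\delta_1$. Next, $J(L\eps)\geqslant c/a$ by \eqref{conv}, and $J'\geqslant-\lambda r^{n-1}U^{p-1}\geqslant-Cr^{p-1}/a$. Choosing $\delta_1$ small, and then $\eps_0<\delta_1/L$ small, proves \eqref{tail}.

Suppose $U_a$ returns. Then \eqref{trans} applies at $\ell$. Using $U(\ell)=\ell|U'(\ell)|/y_1$ and the lower bound on $J$, we find
$$U(r)=U(\ell)+\int_r^\ell|U'|\geqslant ca^{-\frac1{p-1}}r^{-\beta}\qquad\text{on }[L\eps,\ell].$$
Hence $-P(\ell)\geqslant c\ell^{n-p}U(\ell)^p\geqslant ca^{-p'}\ell^{-\beta}$. On the other hand, \eqref{idcrit} gives
$$-P(\ell)\leqslant\sigma\lambda\int_0^\ell r^nU^{p-1}|U'|\,dr\leqslant C\lambda a^{-p'}\Big(\eps^{p-\beta}+\int_\eps^\ell r^{p-\beta-1}\,dr\Big).$$
Since $\ell\geqslant2\eps$, the integral absorbs $\eps^{p-\beta}$. This proves the first inequality in \eqref{return}.

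Since $P(\ell)<0$, \eqref{idcrit} shows that $\sigma\lambda w^{2-p}>n$ somewhere in $(0,\ell)$. But $w\leqslant C/\eps$ on $(0,L\eps]$ by \eqref{conv}, and $w\leqslant C/r$ on $[L\eps,\ell]$ by the bounds above. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(i)]
Here $\beta<p$.

\medskip\noindent\textbf{Step 1: $\Lambda\geqslant c(n,p)>0$ for all $q\in(p,p^*]$.}

In this step all constants depend only on $n,p$. Let $U$ solve \eqref{bvp} with $\lambda\leqslant1$, and put $V=U/U(\pi)\geqslant1$. Integrate \eqref{id} over $(0,\pi)$. Since $A\geqslant0$ and $p-1<\gamma\leqslant p$, we obtain
\begin{equation}\label{poh}
n\int_0^\pi\sin^nr\,|V'|^{p-1}\,dr\leqslant\sigma\lambda\int_0^\pi\sin^nr\,V^{p-1}|V'|\,dr.
\end{equation}
Define
$$j(r)=\sin^{n-1}r\,|V'|^{p-1}=\int_r^\pi(\lambda-U^\sigma)V^{p-1}\sin^{n-1}t\,dt,\qquad\nu(r)=\int_r^\pi V^{p-1}\sin^{n-1}t\,dt.$$
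The quotient $j/\nu$ is a weighted average over $[r,\pi]$ of the increasing function $\lambda-U^\sigma$. So it is nondecreasing and at most $\lambda$. In particular, $j_0:=\max_{[0,\pi/2]}j\leqslant\lambda\nu(0)$.

By \eqref{back}, $w\leqslant C$ on $[\frac\pi2,\pi]$, so $V+|V'|\leqslant C$ there. On $(0,\frac\pi2]$ we have
$$|V'|\leqslant Cj_0^{\frac1{p-1}}r^{-\beta-1},\qquad V\leqslant C+Cj_0^{\frac1{p-1}}r^{-\beta}.$$
Hence $\nu(0)\leqslant C+Cj_0\leqslant C+C\lambda\nu(0)$.

Suppose $\lambda\leqslant\lambda_0$, where $\lambda_0(n,p)$ is small. Then $\nu(0)\leqslant C$, $j_0\leqslant C$ and $V\leqslant Cr^{-\beta}$. Since $\nu(\frac{3\pi}4)\geqslant c$, the monotonicity of $j/\nu$ gives $j\geqslant cj_0$ on $[\frac\pi2,\frac{3\pi}4]$. Using $\beta<p<2$, we get
$$\int_0^{\pi/2}\sin^nr\,V^{p-1}|V'|\,dr\leqslant Cj_0^{\frac1{p-1}}\int_0^{\pi/2}r^{p-\beta-1}\,dr\leqslant Cj_0\leqslant C\int_{\pi/2}^{3\pi/4}\sin^nr\,|V'|^{p-1}\,dr.$$
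On $[\frac\pi2,\pi]$ we have $V^{p-1}|V'|\leqslant C|V'|^{p-1}$. Now \eqref{poh} yields $n\leqslant C(p^*-p)\lambda$. Therefore $\Lambda\geqslant\min\{\lambda_0,\frac n{C(p^*-p)}\}$.

\medskip\noindent\textbf{Step 2: $\Lambda<\infty$ for $q=p^*$.}

Fix $\tau$ with $1<\tau^\sigma<q/p$, and take $a=\tau a_0$. As $\lambda\to\infty$, the function $a_0^{-1}U_a(\lambda^{-1/p}s)$ converges in $C^1_{\rm loc}$ to the solution of
$$(s^{n-1}|V'|^{p-2}V')'+s^{n-1}(V^{q-1}-V^{p-1})=0,\qquad V(0)=\tau,\quad V'(0)=0.$$
The energy $\frac1{p'}|V'|^p+\frac1qV^q-\frac1pV^p$ is nonincreasing and initially negative. So $V$ exists on $[0,\infty)$ and $\inf V>0$. It suffices to show that $V'>0$ somewhere. Indeed, then $a\in\cT_\lambda$ for large $\lambda$, and Lemma \ref{lem:shoot}(iv) applies.

Suppose $V'\leqslant0$ everywhere, and let $j=s^{n-1}|V'|^{p-1}$. If $V<1$ somewhere, then $j'\leqslant-cs^{n-1}$ from that point on, which is impossible. So $V\geqslant1$, and $j$ is positive and nondecreasing on $(0,\infty)$. Moreover,
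$$j(s)\geqslant cs^n(V(s)-1)\geqslant cs^n\int_s^{2s}|V'|\geqslant cs^{n-\beta}j(s)^{\frac1{p-1}}.$$
Since $\beta<n$ and $p<2$, this fails for large $s$.

\medskip\noindent\textbf{Step 3: property (L) for $q=p^*$, and conclusion.}

Fix $\lambda=\bar\lambda$. If $U_a$ returns, then \eqref{return} gives $1\leqslant C\lambda\ell^p$. So there is $r_0>0$ such that $\ell\geqslant\min\{r_0,R\}$ for all large $a$. If $R\leqslant r_0$, then $J(R)>0$ by \eqref{tail}, and $b_a=0$. Otherwise $b_a\leqslant U(r_0)\leqslant Ca^{-1/(p-1)}$. In both cases $b_a<m$ for large $a$.

If $a$ is large, $r<R$ and $m\leqslant U_a(r)\leqslant\bar m$, then \eqref{conv} and \eqref{tail} give $L\eps<r<\ell$ and $r\leqslant Ca^{-1/(n-p)}$. Hence $|U_a'(r)|\geqslant y_1m/r\to\infty$. This proves (L).

Step 2 in the proof of Theorem \ref{thm:main} uses only (L), Lemma \ref{lem:shoot} and Proposition \ref{prop:comp}. So again $\cT_\lambda\neq\emptyset$ exactly when $\lambda>\Lambda$. The assertions now follow from Proposition \ref{prop:comp} and Lemma \ref{lem:shoot}(iv).
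\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(ii)]
Here $\beta\geqslant p$. By Lemma \ref{lem:shoot}(iv), it suffices to find a point of $\cT_\lambda$.

\medskip\noindent\textbf{Step 1: for fixed $\lambda$, $U_a$ returns for all large $a$, and $\ell(a)\to0$.}

Otherwise there are $r_0\in(0,\delta_1)$ and a sequence $a\to\infty$ with $\ell\geqslant t:=\min\{r_0,R\}$. After decreasing $r_0$, we may assume $\sigma\lambda(y_1/r_0)^{2-p}>n$. By \eqref{idcrit}, $P$ then decreases on $[L\eps,t)$.

By its definition, $P\geqslant-\lambda r^nU^p-nUJ$. If $t=R$, then $J(R)>0$ and $b=0$, so $P(t^-)\geqslant0$. If $t=r_0$, the upper bounds on $U$ and $J$ from Lemma \ref{lem:tail} and its proof give $a^{p'}P(t^-)\geqslant-C(r_0)$. Consequently, for each fixed $K>L$ and large $a$,
$$-C(r_0)\leqslant a^{p'}P(K\eps)=-\eps^{p-\beta}\Big(\sigma\lambda\int_0^Ks^nB^{p-1}|B'|\,ds+o(1)\Big).$$
The equality follows from \eqref{idcrit}, \eqref{conv} and $p<2$. If $\beta>p$, the right-hand side tends to $-\infty$. If $\beta=p$, the integral diverges as $K\to\infty$. Both cases give a contradiction.

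\medskip\noindent\textbf{Step 2: a criterion for turning.}

We claim that there is $c_1=c_1(n,p)>0$ such that $a\in\cT_\lambda$ whenever $U_a$ returns and
\begin{equation}\label{crit}
\ell\leqslant c_1,\qquad\ell^{n-p}\leqslant c_1\lambda,\qquad U(\ell)^\sigma\leqslant\lambda/2.
\end{equation}
Indeed, $f(U)\leqslant-\frac\lambda2U^{p-1}$ on $[\ell,R)$, so $J$ decreases there. For $\ell\leqslant r<\min\{R,\frac\pi2\}$, this gives
$$U(\ell)-U(r)\leqslant y_1U(\ell)\,\ell^\beta\int_\ell^{\pi/2}(\sin t)^{-\beta-1}\,dt.$$
The coefficient of $U(\ell)$ on the right tends to $y_1/\beta<1$ as $\ell\to0$. So for small $c_1$ we have $U(r)\geqslant cU(\ell)$, with $c$ independent of $c_1$. If $R\geqslant\frac\pi2$, it follows that
$$0\leqslant J(\pi/2)\leqslant U(\ell)^{p-1}\big(y_1^{p-1}\ell^{n-p}-c\lambda\big),$$
which is false for small $c_1$. Hence $R<\frac\pi2$ and $b>0$, so $a\in\cT_\lambda$.

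\medskip\noindent\textbf{Step 3: the case $n<p^2+p$.}

Now $\sigma>1$. Fix any $\lambda=\bar\lambda>0$. By Step 1, \eqref{tail} and \eqref{return},
$$U(\ell)\leqslant Ca^{-\frac1{p-1}}\eps^{p-\beta}\log\frac1\eps\leqslant Ca^{1-\sigma}\log a\to0\qquad\text{as }a\to\infty.$$
Since also $\ell\to0$, condition \eqref{crit} holds for large $a$.

\medskip\noindent\textbf{Step 4: the case $n\geqslant p^2+p$.}

Take $\bar\lambda=1$. Set $r_\lambda=(c_1\lambda)^{1/(n-p)}$, $\eps_1=(2C_0\lambda)^{1/(2-p)}$ and $a_1=\eps_1^{-\alpha}$. For small $\lambda$ we have $\eps_1<\eps_0$ and $L\eps_1<r_\lambda<\min\{\delta_1,c_1\}$. Consider
$$\mathcal R=\{a\geqslant a_1:\ U_a\text{ returns and }\ell(a)<r_\lambda\}.$$
This set is nonempty by Step 1. It is open in $[a_1,\infty)$ because $y'(\ell)<0$, and it does not contain $a_1$ by \eqref{return}. So $\hat a=\inf\mathcal R$ does not belong to $\mathcal R$.

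Take a sequence in $\mathcal R$ tending to $\hat a$, along which $\ell\to\hat\ell\leqslant r_\lambda$. By Lemma \ref{lem:tail}, both $U$ and $J$ are bounded below on $[L\eps,\ell]$ by a positive constant along this sequence. By continuous dependence and Lemma \ref{lem:shoot}(i), the solution $U_{\hat a}$ has $R>\hat\ell$ and $y(\hat\ell)=y_1$. Thus it returns, with $\ell(\hat a)\leqslant r_\lambda$. Since $\hat a\notin\mathcal R$, we must have $\ell(\hat a)=r_\lambda$.

For this solution, \eqref{tail} gives
$$U(\ell)^\sigma\leqslant C\eps_1^{p'}r_\lambda^{-pp'}\leqslant C\lambda^{p'\left(\frac1{2-p}-\frac p{n-p}\right)}.$$
Since $\frac1{2-p}>1$ and $\frac p{n-p}\leqslant\frac1p$, the exponent exceeds $p'(1-\frac1p)=1$. So \eqref{crit} holds for small $\lambda$, and $\hat a\in\cT_\lambda$.
\end{proof}

\end{document}
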